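# Oriented trees in digraphs of large fractional chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every digraph with fractional chromatic number at least $4n-4$ contains every oriented tree on $n$ vertices. This is the fractional form of Burr's conjecture up to a factor of two, and for arborescences we obtain the conjectured bound $2n-2$. Both statements follow from a more general result: every digraph has a vertex ordering along which trees can be embedded greedily, all from the same root. For that result the constant $4$ is best possible. For the ordinary chromatic number, we show that $O(n\log\log(N/n))$ suffices in digraphs of order $N\ge16n$. This is linear in $n$ whenever $N=O(n)$.

## 1. Introduction

A classical theorem of Gallai, Hasse, Roy and Vitaver (see [18]) says that large chromatic number forces a long directed path, however the edges are oriented. Throughout, the colouring parameters and the maximum degree of a digraph are those of its underlying graph.

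**Theorem 1.** *Every digraph $G$ with $\chi(G)\ge n$ contains a directed path of order $n$.*

In 1980 Burr [5] proposed an extension to all oriented trees.

**Conjecture 2.** *For $n\ge2$, every digraph $G$ with $\chi(G)\ge 2n-2$ contains every oriented tree of order $n$.*

The bound would be sharp, since a regular tournament of order $2n-3$ contains no out-star of order $n$.

Arbitrary orientations of trees are well understood when the host has large minimum semidegree, through work of Mycroft and Naia [14] and of Kathapurkar and Montgomery [12]. There every vertex has many neighbours in both directions. The difficulty in Conjecture 2 is that chromatic number gives no such guarantee, even in a subgraph.

Burr showed that chromatic number $(n-1)^2$ suffices. Addario-Berry, Havet, Linhares Sales, Reed and Thomassé [1] roughly halved this. Bessy, Gonçalves and Reinald [3] obtained $O(n^{3/2})$, and Fan, Lu and Chen [7] recently reached $O(n\log n)$. Naia [15] showed that $n\log_2N$ suffices in hosts of order $N$. The conjecture holds for antidirected trees, as shown by Santos, Stein and Williams [17] and by Riordan and Scott [16].

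For tournaments, Conjecture 2 is Sumner's conjecture. Here Häggkvist and Thomason [8] proved the first linear bound, and Havet and Thomassé [10] settled the case of arborescences. Kühn, Mycroft and Osthus [13] settled all trees for large $n$, and Ai and Lian [2] have a bound of about $18n/7$ for all $n$. These proofs use the completeness of the host.

We prove a linear bound for all trees and all hosts in terms of the fractional chromatic number $\chi_f$. An *arborescence* is a rooted tree whose edges are all directed away from the root, or all directed towards it.

**Theorem 3.** *Let $G$ be a digraph and let $n\ge2$.*

*(i) If $\chi_f(G)\ge4n-4$, then $G$ contains every oriented tree of order $n$.*

*(ii) If $\chi_f(G)\ge 2n-2$, then $G$ contains every arborescence of order $n$.*

Theorem 3 is a consequence of a stronger statement. Give an edge of a rooted oriented tree $T$ the *sign* $+$ if it points away from the root, and the sign $-$ otherwise. An *ancestral order* of $T$ lists each non-root vertex after its parent.

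Given such an order and an ordering $v_1,\dots,v_N$ of $V(G)$, the *greedy algorithm* maps the root to $v_1$. It then maps each later vertex of $T$ to the first unused $v_i$ that is joined, in the required direction, to the image of its parent. It *fails* if there is no such $v_i$.

**Theorem 4.** *Let $G$ be a nonempty digraph and let $\varnothing\ne\Sigma\subseteq\{+,-\}$. There is an ordering of $V(G)$ with the following property. If $T$ is a rooted oriented tree of order $n\ge2$ whose signs all lie in $\Sigma$, and*
$$\chi_f(G)\ge 2|\Sigma|(n-1),$$
*then the greedy algorithm embeds $T$ in $G$, for every ancestral order of $T$.*

The two parts of Theorem 3 are the cases $|\Sigma|=2$ and $|\Sigma|=1$.

The ordering does not depend on $T$. So if $\chi_f(G)\ge4n-4$, then a single vertex of $G$ is the root of a copy of every rooted oriented tree of order $n$. In this form the bound cannot be lowered to $4n-6$. To see this, take two regular tournaments of order $2n-3$ and direct all edges from the first to the second. Every vertex then has indegree $n-2$ or outdegree $n-2$, so no vertex is the centre of both an in-star and an out-star of order $n$.

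Let $\alpha(G)$ be the largest size of a stable set. Since $\chi_f(G)\ge|G|/\alpha(G)$, we obtain a Turán-type statement.

**Corollary 5.** *For $n\ge2$, every nonempty digraph $G$ with $|G|\ge(4n-4)\alpha(G)$ contains every oriented tree of order $n$.*

Disjoint unions of regular tournaments show that this is asymptotically within a factor of two of optimal, for every value of $\alpha(G)$. The case $\alpha(G)=1$ is the linear bound for tournaments.

We also obtain a Ramsey theorem. Bucić, Letzter and Sudakov [4] proved that for each $q$ there is a constant $c_q$ such that every $q$-edge-coloured tournament of order $c_qn^q$ contains a monochromatic copy of every oriented tree of order $n$. Conjecture 2 would give $c_q=2^q$. We obtain $c_q=4^q$, and the host need not be a tournament.

**Corollary 6.** *Let $T_1,\dots,T_q$ be oriented trees of orders $n_1,\dots,n_q\ge2$, and let $G$ be a digraph with $\chi_f(G)\ge\prod_i(4n_i-4)$. In every colouring of $E(G)$ with colours $1,\dots,q$, there is for some $i$ a copy of $T_i$ in colour $i$.*

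*Proof.* Suppose not. By Theorem 3, the spanning subgraph of colour $i$ has a fractional colouring $y_i$ of total weight less than $4n_i-4$. For each choice of sets $I_1,\dots,I_q$, with $I_i$ stable in colour $i$, give weight $\prod_iy_i(I_i)$ to $\bigcap_iI_i$. This is a fractional colouring of $G$ of total weight less than $\prod_i(4n_i-4)$, a contradiction. ∎

Our last theorem concerns the chromatic number itself.

**Theorem 7.** *Let $n\ge2$, let $G$ be a digraph of order $N$, and put*
$$K=\max\bigl\{16,\ \min\{N/n,\ \Delta(G),\ 2^n\}\bigr\}.$$
*If $\chi(G)\ge3500\,n\log\log K$, then $G$ contains every oriented tree of order $n$.*

Thus Conjecture 2 holds up to a constant factor in the dense setting $N=O(n)$, where the bounds of [7] and [15] are both of order $n\log n$. A host violating the conjecture by a large factor $s$ must have $N/n$ doubly exponential in $s$. The term $2^n$ recovers the bound $O(n\log n)$ of [7] by a different argument. We have not optimised the constant.

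These results do not settle Conjecture 2. We do not prove a linear bound on $\chi$ for unrestricted hosts, and for general trees Theorem 3 is a factor of two from the conjectured value.

Section 2 explains the ideas and their origins, and Section 3 collects the tools. Theorems 4 and 7 are proved in Sections 4 and 5.

## 2. Key proof ideas

A natural way to add a leaf to a tree is to set aside beforehand a set containing a suitable neighbour of every other vertex. Fan, Lu and Chen [7] find such a set, for the vertices of small degree, at a cost of $O(\log n)$ colours. Random tournaments show that this cost is unavoidable.

We therefore set nothing aside. Each vertex of the host has one unit of *mass*, which it may divide among many stages of the embedding. A stage is wasted only if the tree already occupies much of the mass of that stage. The tree occupies at most $n$ units in total, so few stages are wasted.

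### 2.1. Sketch proof for the fractional chromatic number

Harutyunyan, Le, Newman and Thomassé [9] showed that every digraph has a random stable set which meets each closed outneighbourhood with probability at least $1/2$. We add weight to this distribution until some vertex has been covered exactly once. We then delete that vertex and repeat. This produces a fractional colouring, and we order the vertices by reversing the order of deletion.

The greedy algorithm leaves an initial segment only when some closed neighbourhood in that segment is fully occupied. This charges a fixed proportion of the corresponding weight to the tree. The count is a fractional counterpart of the median-order argument of Havet and Thomassé [10], in which occupied vertices pay for skipped ones.

### 2.2. Sketch proof for the chromatic number

Rounding a fractional colouring at random would lose a factor of $\log(N/n)$. To do better, we place the masses on the real line. A fixed-point theorem gives each vertex a height. A vertex rises while its in- and outneighbours both have large mass near it at every scale.

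If some vertex reaches the top, we can embed the tree. The proof uses the interval-covering argument from the Hardy–Littlewood maximal inequality. Otherwise each vertex is stopped by some scale at which its neighbours in one direction have little mass. The vertices stopped by any one scale need $O(n)$ colours. The scales above $\log K$ can all share a single set of $O(n)$ colours, because random rounding is concentrated there.

A fixed point followed by random rounding and the local lemma is also the scheme of [7]. There it is applied once for each leaf, whereas we apply it once for the whole tree.

## 3. Auxiliary concepts and results

Digraphs are finite and have no loops, but may have two opposite edges between a pair of vertices. For $\bullet\in\{+,-\}$ we write $N^\bullet(v)$ for the out- or inneighbourhood of $v$, call its elements *$\bullet$-neighbours*, and put $N^\bullet[v]=N^\bullet(v)\cup\{v\}$. For a real function $x$ on vertices we write $x(S)=\sum_{v\in S}x(v)$. Logarithms without a subscript are natural.

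### 3.1. Colourings and stable sets

A set of vertices is *stable* if it spans no edge. A *fractional colouring* assigns nonnegative weights to stable sets so that the sets containing any given vertex have total weight at least $1$. The least total weight of a fractional colouring is $\chi_f(G)$.

**Fact 8.** *Fix $\bullet\in\{+,-\}$. If every vertex of $G$ has at most $d$ $\bullet$-neighbours, then $\chi(G)\le2d+1$.*

Indeed, every subgraph of the underlying graph has average degree at most $2d$.

The next lemma comes from [9], where it appears with a non-strict inequality. We include the proof because we need strictness.

**Lemma 9.** *Let $G$ be a nonempty digraph and let $\bullet\in\{+,-\}$. There is a random stable set $I$ such that $\mathbb P(I\cap N^\bullet[v]\neq\varnothing)>1/2$ for every vertex $v$.*

*Proof.* By symmetry assume $\bullet=+$. By the minimax theorem for finite games, it suffices to show the following: for each probability distribution $w$ on $V(G)$, some stable set $I$ satisfies
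$$w\bigl(\{v:I\cap N^+[v]\ne\varnothing\}\bigr)>1/2. \tag{1}$$
Strictness is preserved because the minimum over $w$ is attained.

Delete the vertices of weight zero. In any nonempty induced subgraph of what remains,
$$\sum_uw(u)\,w(N^-(u))=\sum_uw(u)\,w(N^+(u)).$$
So some $u$ has $w(N^-(u))\ge w(N^+(u))$. Since $w(u)>0$, the set $N^-[u]$ carries more than half of the weight of $N^-[u]\cup N^+[u]$.

Put $u$ in $I$, delete $N^-[u]\cup N^+[u]$, and repeat until no vertex is left. The set $I$ is stable. At each step, more than half of the deleted weight lies on vertices $v$ with $u\in N^+[v]$. This proves (1). ∎

### 3.2. Intervals and fixed points

**Lemma 10.** *Let $\mu$ be a finite measure on $\mathbb R$ and let $c>0$. Let $\mathcal W$ be a finite family of closed intervals such that each $W\in\mathcal W$ has length at most $c\,\mu(W)$. Then $\bigcup\mathcal W$ has length at most $2c\,\mu(\mathbb R)$.*

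*Proof.* Take a minimal subfamily with the same union. Among three intervals with a common point, one lies in the union of the other two. So each point is in at most two intervals of the subfamily. Now sum the hypothesis over the subfamily. ∎

**Theorem 11** (Kakutani [11]). *Let $P\subseteq\mathbb R^m$ be nonempty, compact and convex. Suppose that $\Phi$ assigns a nonempty convex subset of $P$ to each point of $P$, and that $\Phi$ has a closed graph. Then $p\in\Phi(p)$ for some $p\in P$.*

### 3.3. Probabilistic estimates

We use a Chernoff bound and the local lemma of Erdős and Lovász [6].

**Lemma 12.** *If $Y$ is a sum of independent indicator variables and $\mathbb E Y\le m$, then $\mathbb P(Y\ge2m)\le e^{-m/3}$.*

**Lemma 13.** *Consider finitely many events, each of probability at most $p$. Suppose that each is mutually independent of a family consisting of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of the events occurs.*

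## 4. Proof of Theorem 4

Put $N=|G|$ and $\theta=1/(2|\Sigma|)$.

### 4.1. The ordering

We define sets $V(G)=A_N\supset A_{N-1}\supset\dots\supset A_1$, functions $x_i:V(G)\to[0,1]$ and reals $t_i\ge0$. For $i=N,N-1,\dots,1$ in turn, do the following.

Choose $\bullet\in\Sigma$ uniformly at random. Then choose a random stable set $I_i$ of $G[A_i]$ as in Lemma 9 for that sign. Put $x_i(u)=\mathbb P(u\in I_i)$. Thus $x_i$ vanishes outside $A_i$, and
$$x_i(N^\bullet[v])>\theta\qquad\text{for all }v\in A_i\text{ and }\bullet\in\Sigma. \tag{2}$$

Let $t_i$ be the largest real such that
$$\sum_{j\ge i}t_jx_j(u)\le1\qquad\text{for all }u\in A_i.$$
The value $t_i=0$ is allowed, by the previous step if $i<N$. Also $t_i$ is finite, because $x_i\neq0$. Let $v_i\in A_i$ be a vertex for which equality holds, and set $A_{i-1}=A_i\smallsetminus\{v_i\}$.

This defines the ordering $v_1,\dots,v_N$, and $A_i=\{v_1,\dots,v_i\}$. Since $x_j(v_i)=0$ for $j<i$, we have
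$$\sum_{i=1}^Nt_ix_i(u)=1\qquad\text{for every }u\in V(G). \tag{3}$$
Giving each stable set $I$ the weight $\sum_it_i\,\mathbb P(I_i=I)$ therefore yields a fractional colouring. Hence
$$\sum_{i=1}^Nt_i\ge\chi_f(G)>0. \tag{4}$$

### 4.2. Embedding

Let $T$ be as in the theorem, and suppose that the greedy algorithm fails for some ancestral order. Let $U$ be the set of vertices used when it fails, so $|U|\le n-1$.

**Claim 14.** *For every $i$ we have $x_i(U)>\theta$.*

*Proof.* The root is mapped to $v_1\in A_i$. Consider the first step at which the algorithm either fails or chooses a vertex outside $A_i$. At this step it seeks an unused $\bullet$-neighbour of a previously used vertex $p$, for some $\bullet\in\Sigma$.

By the choice of the step, $p\in A_i$. The algorithm takes the first available vertex, so every $\bullet$-neighbour of $p$ in $A_i$ is already used. Thus $N^\bullet[p]\cap A_i\subseteq U$, and the claim follows from (2). ◇

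By (3), Claim 14 and (4),
$$n-1\ \ge\ |U|\ =\ \sum_{i=1}^Nt_ix_i(U)\ >\ \theta\sum_{i=1}^Nt_i\ \ge\ \frac{\chi_f(G)}{2|\Sigma|}.$$
This contradicts the hypothesis, and proves Theorem 4. ∎

## 5. Proof of Theorem 7

We deduce Theorem 7 from the following statement, which places no restriction on the order or the degrees of the host.

**Theorem 15.** *Let $T$ be an oriented tree of order $n\ge2$, let $G$ be a digraph with no copy of $T$, and let $\rho\ge1$ be a power of two. There is a random set $X\subseteq V(G)$ with the following properties.*

*(i) In every outcome, $\chi(G-X)\le280n(\log_2\rho+8)$.*

*(ii) Every vertex $v$ satisfies $\mathbb P(v\in X)\le e^{-2\rho}$. If $\rho\ge2n$, then $X$ is empty.*

*(iii) There are independent random variables indexed by $V(G)$ such that the event $v\in X$ is determined by the variables at $v$ and its neighbours.*

Fix $T$, $G$ and $\rho$ as in Theorem 15. Let $R$ be the power of two with $n\le R<2n$, and put $L=14R$. We call the numbers $1,2,4,\dots,R$ *scales*.

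### 5.1. Placement

A *placement* assigns to each vertex $v$ a *height* $z_v\in[0,L]$ and a probability distribution $q_v$ on the pairs $(r,\bullet)$, where $r$ is a scale and $\bullet$ is a sign.

The *mass* of $v$ is a probability measure $\mu_v$ on $\mathbb R$. To sample from it, draw $(r,\bullet)$ from $q_v$ and then take a uniformly random point of $[z_v-r,z_v]$. Define
$$W_v(r)=[z_v-2r,\ z_v+r],\qquad \mu_v^\bullet=\sum_{u\in N^\bullet(v)}\mu_u,$$
$$d_v(r,\bullet)=\frac{\mu_v^\bullet(W_v(r))}{r},\qquad d_v=\min_{r,\bullet}d_v(r,\bullet).$$

**Claim 16.** *There is a placement such that, for every vertex $v$:*

*(a) $q_v$ is supported on the pairs with $d_v(r,\bullet)=d_v$;*

*(b) if $z_v>0$, then $d_v\ge1$;*

*(c) if $z_v<L$, then $d_v\le1$.*

*Proof.* The placements form a compact convex set. The length of the intersection of two intervals is continuous in their endpoints, so each $d_v(r,\bullet)$ is a continuous function of the placement.

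Let $\Phi(z,q)$ consist of the placements $(z',q')$ such that, for each $v$,
$$z'_v=\max\{0,\min\{L,\ z_v+d_v-1\}\}$$
and $q'_v$ is supported on the pairs minimising $d_v(r,\bullet)$. Here the quantities $d_v$ and $d_v(r,\bullet)$ are computed from $(z,q)$. The values of $\Phi$ are nonempty and convex, and its graph is closed by continuity.

Take a fixed point given by Theorem 11. It satisfies (a). Moreover, $d_v<1$ forces $z_v=0$, and $d_v>1$ forces $z_v=L$. This gives (b) and (c). ◇

Fix such a placement.

### 5.2. Embedding

**Claim 17.** *Every vertex has height less than $L$.*

*Proof.* Suppose that some vertex has height $L$. Root $T$ arbitrarily, map the root to that vertex, and embed the rest of $T$ in an ancestral order as follows.

Suppose that we need an unused $\bullet$-neighbour of a used vertex $p$. If $z_p=0$, stop. Otherwise choose the least scale $r$ for which some unused $u\in N^\bullet(p)$ has $\mu_u(W_p(r))>0$, and use such a vertex $u$. Call this a *step of scale $r$ from $p$*.

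Such a scale exists. Indeed, Claim 16(b) gives $\mu_p^\bullet(W_p(R))\ge R\ge n$, while the used vertices have total mass at most $n-1$. Since $\mu_u$ is supported on points no higher than $z_u$, the chosen vertex satisfies
$$z_u\ge z_p-2r. \tag{5}$$

As $G$ contains no copy of $T$, the procedure must stop at a used vertex of height $0$. Let $U$ be the set of vertices used by then, and put $\mu=\sum_{u\in U}\mu_u$. Thus $\mu(\mathbb R)=|U|\le n-1$.

The embedded tree contains a path from height $L$ to height $0$. By (5), the intervals $[z_p-2r,z_p]$ belonging to the steps of this path cover $[0,L]$. The steps of scale $1$ contribute total length at most $2(n-1)$.

Consider a step of scale $r\ge2$ from $p$, with sign $\bullet$. By the minimality of $r$, every $\bullet$-neighbour of $p$ with positive mass in $W_p(r/2)$ lies in $U$. Claim 16(b) then gives
$$\mu(W_p(r))\ \ge\ \mu_p^\bullet(W_p(r/2))\ \ge\ r/2.$$
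The interval $W_p(r)$ contains $[z_p-2r,z_p]$ and has length $3r\le6\mu(W_p(r))$. By Lemma 10, the steps of scale at least $2$ cover length at most $12(n-1)$.

Hence $L\le14(n-1)<14R$, a contradiction. ◇

Claims 16 and 17 together show that every vertex $v$ satisfies
$$\mu_v^\bullet(W_v(r))\le r\qquad\text{whenever }q_v(r,\bullet)>0. \tag{6}$$

### 5.3. Colouring

For each vertex $v$, let $r(v)$ be the least scale such that $q_v$ gives probability at least $1/2$ to the scales at most $r(v)$. By minimality there is a sign $s(v)$ with $q_v(r(v),s(v))>0$. Call $v$ *fine* if $r(v)\le\rho$, and *coarse* otherwise. An *$r$-cell* is an interval $[jr,(j+1)r)$ with $j\in\mathbb Z$.

**Fine vertices.** Fix a scale $r$, a sign $\bullet$ and an $r$-cell $C\subseteq[0,L)$. Let $S$ be the set of vertices $v$ with $r(v)=r$, $s(v)=\bullet$ and $z_v\in C$.

If $u,v\in S$, then $[z_u-r,z_u]\subseteq W_v(r)$, so $\mu_u(W_v(r))\ge1/2$. By (6), each $v\in S$ has at most $2r$ $\bullet$-neighbours in $S$. Fact 8 gives $\chi(G[S])\le4r+1\le5r$.

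For each scale $r$ there are $2L/r$ such sets, so that scale needs at most $10L=140R$ colours. The fine vertices can therefore be coloured with at most
$$140R(\log_2\rho+1) \tag{7}$$
colours. If $\rho\ge R$, then all vertices are fine, and Theorem 15 holds with $X=\varnothing$. Assume from now on that $\rho<R$.

**Coarse vertices.** A *label* is a pair $(C,\bullet)$, where $C\subseteq[-R,L)$ is a $\rho$-cell and $\bullet$ is a sign. There are $30R/\rho$ labels. Call $(C,\bullet)$ *quiet for $v$* if $\mu_v^\bullet(C)\le2\rho$.

For a coarse vertex $v$, consider the following experiment. Draw $(r,\bullet)$ from $q_v$, and take a uniformly random point of $[z_v-r,z_v]$. Output $(C,\bullet)$, where $C$ is the $\rho$-cell containing that point. Each cell $C$ is output with probability $\mu_v(C)$.

As $v$ is coarse, $r>\rho$ with probability more than $1/2$. Condition on any such pair $(r,\bullet)$. Every $\rho$-cell meeting $[z_v-r,z_v]$ lies in $W_v(r)$ and is chosen with probability at most $\rho/r$. By (6), the conditional expectation of $\mu_v^\bullet(C)$ is at most $\rho$. Markov's inequality shows that the output is quiet with conditional probability at least $1/2$. So overall it is quiet with probability at least $1/4$.

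Independently for each coarse vertex $v$, give $v$ the output of this experiment conditioned on being quiet for $v$. Then
$$\mathbb P(\text{the label of $v$ has cell }C)\le4\mu_v(C). \tag{8}$$
Put a coarse vertex with label $(C,\bullet)$ in $X$ if at least $16\rho$ of its coarse $\bullet$-neighbours have the same label. Property (iii) is immediate.

Condition on the label $(C,\bullet)$ of $v$. The number of coarse $\bullet$-neighbours of $v$ with that label is a sum of independent indicators. By (8) and quietness, its mean is at most $4\mu_v^\bullet(C)\le8\rho$. Lemma 12 gives $\mathbb P(v\in X)\le e^{-8\rho/3}\le e^{-2\rho}$, which proves (ii).

By Fact 8, the coarse vertices outside $X$ with any given label can be coloured with $32\rho$ colours. All coarse vertices outside $X$ therefore need at most $960R$ colours. Adding (7), we obtain
$$\chi(G-X)\le140R(\log_2\rho+8)\le280n(\log_2\rho+8).$$
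This proves (i), and completes the proof of Theorem 15. ∎

### 5.4. Conclusion

Let $G$, $n$ and $K$ be as in Theorem 7, and suppose that $G$ omits some oriented tree of order $n$. Apply Theorem 15 with the power of two $\rho$ satisfying $4\log K\le\rho<8\log K$. Then $\mathbb P(v\in X)\le K^{-8}$ for every vertex $v$.

By the definition of $K$, at least one of the following cases holds.

- If $K\ge N/n$, then $\mathbb E|X|\le NK^{-8}\le n$.
- If $K\ge\Delta(G)$, then at most $K^2$ other vertices lie within distance two of any vertex. By (iii) we may apply Lemma 13 with $D=K^2$. Since $eK^{-8}(K^2+1)\le1$, the set $X$ is empty with positive probability.
- If $K\ge2^n$, then $\rho\ge2n$, so $X$ is empty.

In every case some outcome has $|X|\le n$. Give each vertex of $X$ its own colour. Since $\log\log K>1$, we obtain
$$\chi(G)\le280n(\log_2\log K+11)+n<3500\,n\log\log K.$$
This proves Theorem 7. ∎
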